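\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Menger's Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\triangle$\par}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Polylogarithmic longest-path transversals in planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gallai number $\Gal(G)$ of a connected $n$-vertex graph $G$ is the least number of vertices needed to meet all of its longest paths. Kierstead and Ren proved that $\Gal(G)\le 5n^{2/3}$, and Norin, Steiner, Thomass\'e and Wollan lowered this to $\sqrt{8n}$. No bound of smaller order has been published, even for planar graphs. We prove that $\Gal(G)=O(\log^5 n)$ for planar graphs and, more generally, for graphs that exclude any fixed minor. The same bound holds for longest cycles in $2$-connected graphs. The main tool is a local intersection property: if two longest paths of a plane graph both cross a nest of about $\log^2 n$ cycles, then they meet within the nest.
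\end{abstract}

\section{Introduction}

A \emph{transversal} of a family of subgraphs of $G$ is a vertex set that meets every member of the family. Following Kierstead and Ren \cite{KR}, we write $\Gal(G)$ for the least size of a transversal of the longest paths of $G$. In a connected graph these paths meet pairwise, and Gallai \cite{Gal} asked whether one vertex always suffices. Walther \cite{Wal} showed that it does not, and Gr\"unbaum \cite{Gru} found a graph that needs three. Zamfirescu \cite{Zam1} asked, for each $j$, whether there is a connected graph in which any $j$ vertices are missed by some longest path. He asked this for planar graphs in particular, and also for longest cycles in $2$-connected graphs. Planar examples exist for $j=2$; see \cite{Zam2,GZ}.

The published upper bounds are all polynomial in $n=|V(G)|$. Rautenbach and Sereni \cite{RS} proved a bound slightly below $n/4$ for connected graphs, and the bound $9\sqrt n\log n$ for connected planar graphs. The general bound was lowered to $8n^{3/4}$ by Long, Milans and Munaro \cite{LMM}, to $5n^{2/3}$ by Kierstead and Ren \cite{KR}, and to $\sqrt{8n}$ by Norin, Steiner, Thomass\'e and Wollan \cite{NSTW}. If $G$ excludes a fixed minor, then $O(\sqrt n)$ also follows from the separator theorem of Alon, Seymour and Thomas \cite{AST}. That argument uses only that the paths meet pairwise, and so it cannot go further: the crosses of a square grid meet pairwise and need $\sqrt n$ vertices. To our knowledge, $O(\sqrt n)$ has remained the best bound for planar graphs.

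We replace $\sqrt n$ by a power of $\log n$. As in \cite{KR}, let $\mathcal L(M,G)$ be the family of maximum subdivisions of a multigraph $M$ in $G$, and let $\tau(M,G)$ be the least size of a transversal of this family. The choices $M=K_2$ and $M=C_1$ (a loop) give longest paths and longest cycles. These families are pairwise intersecting when $G$ is connected and $2$-connected, respectively.

\begin{theorem}\label{planar}
There is a constant $c$ with the following property. If $G$ is a planar graph on $n\ge2$ vertices, $M\in\{K_2,C_1\}$, and $\mathcal L(M,G)$ is pairwise intersecting, then $\tau(M,G)\le c\log^5 n$. In particular, $\Gal(G)\le c\log^5n$ if $G$ is connected.
\end{theorem}

Planarity can be weakened to the exclusion of any fixed minor.

\begin{theorem}\label{minor}
For every $h$ there is a constant $c_h$ with the following property. If $G$ is a graph on $n\ge2$ vertices with no $K_h$-minor, $M\in\{K_2,C_1\}$, and $\mathcal L(M,G)$ is pairwise intersecting, then $\tau(M,G)\le c_h\log^5n$.
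\end{theorem}

We do not obtain a constant bound, so Zamfirescu's planar question remains open. Both theorems rest on the fact that we can prescribe \emph{where} two longest paths meet.

\begin{proposition}\label{local}
There is a function $\rho_0(n)=O(\log^2n)$ with the following property. Let $\Gamma_0,\dots,\Gamma_{\rho_0(n)}$ be disjoint concentric cycles in a plane graph on $n$ vertices. If two longest paths, or two longest cycles, both meet the first and the last of these cycles, then they have a common vertex in the closed annulus between those two cycles.
\end{proposition}

Section~2 proves a more general form of Proposition~\ref{local}. Section~3 uses it in two binary searches to prove Theorem~\ref{planar}. Section~4 adds the Robertson--Seymour structure theorem to prove Theorem~\ref{minor}.

Some ingredients have precedents. Lemma~\ref{glue} is in the spirit of Arora's patching lemma \cite{Aro}. Rerouting a minimal solution along concentric cycles is the method of irrelevant-vertex arguments such as \cite{AKK}. Closest to our use of it are the local reroutings of cycles through prescribed vertices by Gahlawat, Rathod and Zehavi \cite{GRZ} and by Bentert, Cavallaro and Wiederrecht \cite{BCW}. The exchange in the first case of Lemma~\ref{meet} is the classical one, used also in \cite{KR,LMM}.

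\begin{notation}
Graphs are finite and simple unless we add auxiliary edges. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. Throughout, $n$ is an upper bound on the order of the graph at hand and $\lambda:=\lfloor\log_2n\rfloor+1$, so $n<2^\lambda$. A \emph{linear forest} is a disjoint union of paths, and its \emph{ends} are its vertices of degree at most one. For tree-decompositions and tangles see \cite{Die}; for graphs on surfaces see \cite{MT}.
\end{notation}

We use the following form of a classical theorem; see \cite{Die}.

\begin{MT}
Let $U,U'\subseteq V(G)$. If no set of fewer than $k$ vertices meets all $U,U'$-paths, then $G$ has $k$ disjoint $U,U'$-paths.
\end{MT}

\section{Longest paths and cycles in a band}

A \emph{band of height $k\ge1$} in a graph $G$ is a subgraph $B$, drawn without crossings in the cylinder $S^1\times[0,k]$, that satisfies the following two conditions.
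\begin{enumerate}
\item[(B1)] For $i=0,\dots,k$, the circle $S^1\times\{i\}$ meets the drawing in a subgraph $\Gamma_i$, called a \emph{ring}. Either every ring is a cycle, or every ring is a path and the drawing misses some vertical segment $\{p\}\times[0,k]$, called the \emph{seam}.
\item[(B2)] $G=G^-\cup B\cup G^+$, where $G^-$ and $G^+$ are disjoint, $G^-\cap B=\Gamma_0$ and $G^+\cap B=\Gamma_k$. We call $G^-$ the \emph{bottom} and $G^+$ the \emph{top}.
\end{enumerate}
The top and bottom need not be planar. We consider the cylinder up to homeomorphism, and index the rings by any interval of integers. The part $B[i,j]$ of $B$ from $\Gamma_i$ to $\Gamma_j$ is again a band. A connected subgraph \emph{crosses} $B$ if it meets both the top and the bottom; it then meets every ring.

A \emph{virtual edge} is a new edge whose ends both lie in the top or both lie in the bottom. We regard it as belonging to that side. A \emph{route} is a cycle that crosses $B$, or a path with one end in the top and one in the bottom; in either case it may use virtual edges. Our first lemma joins the top of one route to the bottom of another.

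\begin{lemma}\label{glue}
Let $r:=6\lambda+3$, and let $B$ be a band with rings $\Gamma_{-r},\dots,\Gamma_r$. Suppose that $R$ and $R'$ are routes, both cycles or both paths. Then there is a route of the same kind that coincides with $R$ on the top, coincides with $R'$ on the bottom, and otherwise lies in $B$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=2$ if the routes are cycles and $\varepsilon:=1$ if they are paths. Call a linear forest $F$ \emph{admissible} if it coincides with $R$ on the top, otherwise lies in $B[0,r]$, and has all its ends on $\Gamma_0$, with one exception: if $R$ is a path, then its top end has degree one in $F$. The part of $R$ on or above $\Gamma_0$ is admissible.

We allow the rings $\Gamma_1,\dots,\Gamma_{r-1}$ and their circles to be replaced, as long as the same drawing remains a band. Choose these rings and an admissible $F$ so that
\[
\|F\cup\Gamma_0\cup\dots\cup\Gamma_r\|\quad\text{is minimum.}
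\]
Delete any component of $F$ that is contained in $\Gamma_0$. In the first two claims, subpaths have at least one edge and ``interior'' refers to the drawn curve.

\begin{clm}\label{dip}
For $0<j<r$, no subpath of $F$ has both ends on $\Gamma_j$ and its interior strictly between $\Gamma_{j-1}$ and $\Gamma_j$.
\end{clm}
\begin{pf}
Such a path, together with a subpath $J$ of $\Gamma_j$, bounds a disc between the two rings. (If there is a seam, then the disc avoids it, because the path does.) Use the path in place of $J$ in $\Gamma_j$. Since $F$ is a forest, some edge of $J$ is not in $F$. This edge leaves the union, contrary to minimality.
\end{pf}

\begin{clm}\label{hump}
For $0\le j<r$, no subpath of $F$ has both ends on $\Gamma_j$ and its interior strictly between $\Gamma_j$ and $\Gamma_r$.
\end{clm}
\begin{pf}
Such a path $P$ bounds a disc in the cylinder together with a subpath $J$ of $\Gamma_j$. Choose $P$ with $j$ minimum, and then with the disc minimal. An edge of $F$ inside the disc would extend to such a path with a smaller disc, so there is no such edge.

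Suppose that a component $T$ of $F\cap J$ contains neither end of $J$. If $j=0$, then $T$ is a component of $F$ contained in $\Gamma_0$, which we have excluded. If $j>0$, then $F$ leaves $T$ downwards at both ends. By Claim~\ref{dip}, both continuations reach $\Gamma_{j-1}$ before returning to $\Gamma_j$. This contradicts the choice of $j$.

So $F\cap J$ consists of two subpaths, possibly trivial, one at each end of $J$. They are disjoint because $F$ is a forest. Replace $P$ and these two subpaths by the part of $J$ between them. The forest stays admissible, and the union loses the first edge of $P$ and gains nothing.
\end{pf}

A \emph{$j$-step} is a subpath of $F$ from $\Gamma_{j-1}$ to $\Gamma_j$ whose interior lies between these rings. Let $q_j$ be the number of $j$-steps. By the two claims, for $0<j<r$ each component of $F\cap\Gamma_j$ is continued either by one $j$-step and one $(j+1)$-step, or by two $(j+1)$-steps. Hence distinct $j$-steps extend upwards to distinct $(j+1)$-steps, and $q_1\le\dots\le q_r\le n$.

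\begin{clm}\label{three}
For $1\le j\le r-3$ we have $q_j\le q_{j+3}-\lfloor q_{j+3}/3\rfloor$.
\end{clm}
\begin{pf}
The $(j+3)$-steps are ordered cyclically, or linearly if there is a seam. It suffices to show that no three consecutive ones all extend $j$-steps. Suppose that three do. For $i=1,2,3$, let $A_i$ be the subpath of $F$ from the upper end $y_i$ of the $i$th of these $j$-steps to the lower end $x_i$ of its $(j+3)$-step. No vertex of $F$ lies on $\Gamma_j$, $\Gamma_{j+1}$ or $\Gamma_{j+2}$ between $A_1$ and $A_2$, or between $A_2$ and $A_3$, since it would extend upwards to an intermediate $(j+3)$-step.

Thus the $A_i$ and segments of these three rings form a $3\times3$ grid, with edges subdivided and vertices stretched along the rings. Choose one of the pairs $x_1x_2$, $x_2x_3$ and one of the pairs $y_1y_2$, $y_2y_3$. The grid contains three disjoint paths that link the two chosen pairs and link the remaining $x_i$ to the remaining $y_{i'}$. The first two run along $\Gamma_{j+2}$ and $\Gamma_j$. The third changes column along $\Gamma_{j+1}$ if necessary, and uses only two of the six steps in the grid.

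Close $F$ into a single cycle by auxiliary edges between its ends, and delete the edges and inner vertices of the $A_i$. Three paths remain, whose ends are the $x_i$ and $y_i$. At least one of the pairs $x_1x_2$, $x_2x_3$ lies on two different paths; link that pair. Now two paths remain. The two choices for the $y$-pair give different pairings of their four ends. At most one of these pairings closes each path on itself, so some choice yields a single cycle. Removing the auxiliary edges leaves an admissible forest, and the union has lost four steps. This contradicts minimality.
\end{pf}

Claim~\ref{three} gives $q_j-2\le\frac23(q_{j+3}-2)$. Hence $q_3-2\le(2/3)^{2\lambda}n<1$. Also $q_1\ge1$, since $F$ meets the top and each component of $F$ has an end on $\Gamma_0$. Counting degrees on and above $\Gamma_1$ shows that $q_1\equiv\varepsilon\pmod2$. Since the $q_j$ all have the same parity, $q_1=q_2=q_3=\varepsilon$.

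Let $F^+$ consist of the $3$-steps and the part of $F$ on or above $\Gamma_3$. It meets $\Gamma_2$ in a set $U$ of $\varepsilon$ vertices. It has exactly two ends, so it is a path. Moreover, $B[1,2]$ contains $\varepsilon$ disjoint paths from $U$ to $\Gamma_1$, which we call \emph{legs}. Treating $R'$ in the same way in $B[-r,0]$ gives a path $F^-$, a set $U'\subseteq V(\Gamma_{-2})$, and $\varepsilon$ legs from $U'$ to $\Gamma_{-1}$.

The route $R$ has $\varepsilon$ disjoint subpaths in $B[-2,2]$ from $\Gamma_{-2}$ to $\Gamma_2$. A set of fewer than $\varepsilon$ vertices misses one of these subpaths, one leg on each side, one of $\Gamma_1,\Gamma_2$, and one of $\Gamma_{-1},\Gamma_{-2}$. The union of these five subgraphs is connected and meets $U$ and $U'$. By Menger's Theorem, $B[-2,2]$ has $\varepsilon$ disjoint $U,U'$-paths. Together with $F^+$ and $F^-$ they form the required route.
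\end{proof}

Put $m:=3\lambda$, $k:=4rm+3$ and $\rho_0=\rho_0(n):=10(k+1)$. Then $\rho_0=O(\log^2n)$. The next lemma contains Proposition~\ref{local}.

\begin{lemma}\label{meet}
Let $P$ and $Q$ be two longest paths, or two longest cycles, of a graph $G$. If both cross a band of height $\rho_0$, then they have a common vertex in that band.
\end{lemma}

\begin{proof}
Suppose not. The band contains five disjoint bands of height $2k+1$. One of them, say $B$ with rings $\Gamma_0,\dots,\Gamma_{2k+1}$, contains no end of $P$ or $Q$. Call $B[0,k]$ and $B[k+1,2k+1]$ its \emph{halves}. A \emph{passage} through a half is a subpath of $P$ or $Q$ that joins the two extreme rings of that half and has no inner vertex on them. Each of $P$ and $Q$ has at least one passage through each half.

\emph{Case 1: each half has exactly two passages.} Then neither $P$ nor $Q$ is a cycle contained in $B$. So every component of $P\cap B$ is a path with both ends on $\Gamma_0\cup\Gamma_{2k+1}$. A component that meets $\Gamma_k\cup\Gamma_{k+1}$ contains at least two passages, so there is only one such component $P'$. Define $Q'$ in the same way.

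Each of $\Gamma_k$ and $\Gamma_{k+1}$ contains a nontrivial path from $P'$ to $Q'$ with no inner vertex on $P\cup Q$. Use these two paths to exchange the segments of $P'$ and $Q'$ between their ends. As $P'$ avoids $Q$ and $Q'$ avoids $P$, we obtain two paths, or two cycles, of total length greater than $\|P\|+\|Q\|$. This is a contradiction.

\emph{Case 2: some half has at least three passages.} Strictly inside that half, choose bands $B_0\subseteq\dots\subseteq B_m$ such that $B_0$ has height one and $B_{i+1}$ extends $B_i$ by $2r$ rings in each direction. Let $w_i:=\|(P\cup Q)\cap B_i\|$, so $w_0\ge1$ and $w_m\le n$. We show that
\begin{equation}\label{grow}
\|P\cap B_{i+1}\|\ge\tfrac23w_i\qquad(0\le i<m).
\end{equation}
By symmetry the same holds for $Q$, and so $w_{i+1}\ge\frac43w_i$. This gives $w_m\ge(4/3)^{3\lambda}>n$, a contradiction.

The components of $(P\cup Q)\cap B_{i+1}$ are paths with both ends on the extreme rings of $B_{i+1}$. Call one \emph{long} if its ends are on different rings. Each passage through the half contains its own long component, so there are at least three. If $Q$ has an odd number of long components, discard one long component, of either $P$ or $Q$, with the fewest edges in $B_i$. Discard also the trivial components. The remaining forest $F$ has at least $\frac23w_i$ edges in $B_i$. Its number of long components is positive and has the same parity as that of $P$.

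If $P$ is a path with both ends on the same side of $B_{i+1}$, let $P^*$ be $P$ closed up by a virtual edge. Otherwise let $P^*:=P$. Then $P^*$ is a route, and it is a path exactly when $P$ has an odd number of long components. We can therefore link the components of $F$ into a route $R$ of the same kind as $P^*$, using virtual edges that each join two vertices of one extreme ring of $B_{i+1}$. To do so, link the long components alternately at the top and at the bottom, and insert every other component on its own side.

Let $B^+$ and $B^-$ be the bands of height $2r$ that $B_{i+1}$ adds above and below $B_i$. By Lemma~\ref{glue} in $B^+$, there is a route $R_1$ that has the top of $P^*$ and the bottom of $R$. By Lemma~\ref{glue} in $B^-$, there is a route $R_2$ that has the top of $R_1$ and the bottom of $P^*$. This route contains every edge of $P^*$ outside $B_{i+1}$ and every edge of $F$ in $B_i$, and it contains no virtual edge of $R$. Delete the virtual edge of $P^*$, if there is one. The result is a subgraph of $G$ that is a path if $P$ is a path and a cycle if $P$ is a cycle. Its length is at least $\|P\|-\|P\cap B_{i+1}\|+\frac23w_i$. Since $P$ is longest, \eqref{grow} follows.
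\end{proof}

\section{Small transversals in plane graphs}

The proof of Theorem~\ref{planar} uses longest paths only through Lemma~\ref{meet}, so we isolate that property. Let $H$ be a graph, let $W\subseteq V(H)$, and let $\mathcal F$ be a pairwise intersecting family of vertex sets that induce connected subgraphs. We call $\mathcal F$ \emph{$(\rho,W)$-tight} if the following holds for all $F,F'\in\mathcal F$:
\begin{quote}
if a subgraph of $H$ containing $H[F]\cup H[F']$ has a band of height $\rho$ that avoids $W$ and is crossed by both $H[F]$ and $H[F']$, then $F$ and $F'$ have a common vertex in that band.
\end{quote}
Subfamilies of tight families are tight.

Suppose now that $H$ is connected, has an edge, and is embedded in a surface so that every face is a disc. A \emph{chain} is a sequence of distinct vertices in which consecutive vertices are incident with a common face. Let $d(u,v)$ be the least $j$ for which there is a chain $u=v_0,\dots,v_j=v$. Let $N_j(X)$ be the set of vertices at distance at most $j$ from $X$ in this metric.

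Add a new vertex in every face and join it to each corner of the face. This gives a triangulation, whose new edges form the \emph{radial graph}. Fix $x\in V(H)$ and a breadth-first spanning tree $S$ of the radial graph rooted at $x$. For $v\in V(H)$, the \emph{spoke} $S_v$ is the $x,v$-path in $S$. As a curve, it meets $H$ exactly in a chain $x=v_0,\dots,v_j=v$ with $d(x,v_i)=i$.

The next lemma is standard. We recall the argument, which follows \cite{DMW}.

\begin{lemma}\label{spokes}
If the surface has Euler genus $g$, then every pairwise intersecting family of connected vertex sets of $H$ is met by the union of at most $2g+3$ spokes.
\end{lemma}

\begin{proof}
Take a spanning tree $S^*$ of the dual of the triangulation that crosses no edge of $S$. By Euler's formula, exactly $g$ edges are neither in $S$ nor crossed by $S^*$. Give each triangle the bag consisting of the $S$-paths from $x$ to its three corners and to the ends of these $g$ edges. A vertex $v$ that is not in every bag lies in the bags of the triangles incident with the subtree of $S$ rooted at $v$. Walking around this subtree shows that these triangles are connected in $S^*$. So we have a tree-decomposition. By the Helly property of subtrees, one bag meets every member of the family.
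\end{proof}

\begin{lemma}\label{plane}
Let $H$ be a connected plane graph with $2\le|H|\le n$. Let $W\subseteq N_1(Y)$ for a set $Y$ of at most $\alpha$ vertices, let $\mathcal F$ be $(\rho,W)$-tight, and let $X$ be a chain that meets every member of $\mathcal F$. Put
\[
\sigma:=(\alpha+1)(\rho+4),\qquad b:=(\lambda^2+\lambda)\sigma+2.
\]
Then $\mathcal F$ has a transversal contained in $N_b(X)$ of size at most $(6\lambda+9)(b+1)$.
\end{lemma}

\begin{proof}
We work on the sphere. Let $X'$ be a chain and $j\ge1$. The faces incident with $N_{j-1}(X')$ form a connected subgraph of the dual. Each component of the rest of the dual is therefore one side of a bond, and so its faces fill a closed disc bounded by a cycle of $H$. We call these discs the \emph{$j$-holes} of $X'$. The following facts are immediate.
\begin{itemize}
\item The vertices on the boundary of a $j$-hole have distance exactly $j$ from $X'$, and those in its interior have greater distance.
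\item Each vertex at distance greater than $j$ is in the interior of exactly one $j$-hole.
\item Each $(j+1)$-hole lies in the interior of a $j$-hole.
\end{itemize}
Thus nested holes $\Delta_j\supseteq\dots\supseteq\Delta_{j+\sigma}$ determine a cylinder $\Delta_j\smallsetminus\inte\Delta_{j+\sigma}$ with circles $\partial\Delta_i$. The part of $H$ in this cylinder is a band.

\begin{clm}\label{avoid}
Let $F,F'\in\mathcal F$. Suppose that a subgraph of $H$ containing $H[F]\cup H[F']$ has a band that is drawn in such a cylinder, with these circles, and is crossed by both. Then $F$ and $F'$ have a common vertex in the band.
\end{clm}
\begin{pf}
Cut the cylinder into $\alpha+1$ cylinders of height $\rho+4$. One of them has no vertex of $Y$ in its interior. Remove two layers from each end of it. No face of $H$ crosses a circle, so the remaining cylinder of height $\rho$ avoids $N_1(Y)$. Now use tightness.
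\end{pf}

The first binary search shortens the chain.

\begin{clm}\label{halve}
Let a chain $X'$ be the union of two subchains $X_1$ and $X_2$, and let $j\ge1$. If $N_j(X')$ is a transversal of $\mathcal F$, then so is $N_{j+\lambda\sigma}(X_1)$ or $N_{j+\lambda\sigma}(X_2)$.
\end{clm}
\begin{pf}
Otherwise some $F\in\mathcal F$ misses the first set and some $F'\in\mathcal F$ misses the second. Then every vertex of the nonempty set $I:=F\cap F'$ has distance greater than $j+\lambda\sigma$ from $X'$. Let $D_0$ be a $j$-hole of $X'$ that meets $I$. For $0\le i<\lambda$, let $D_{i+1}\subseteq D_i$ be a $(j+(i+1)\sigma)$-hole that meets $I$ and, subject to this, contains as few vertices of $I$ as possible.

Both $F$ and $F'$ meet $N_j(X')$ and $D_{i+1}$, so both cross the band in $D_i\smallsetminus\inte D_{i+1}$. By Claim~\ref{avoid}, this band contains a vertex of $I$. That vertex lies in a second $(j+(i+1)\sigma)$-hole inside $D_i$. Hence $|I\cap D_{i+1}|\le|I\cap D_i|/2$. It follows that $1\le|I\cap D_\lambda|\le n/2^\lambda<1$, a contradiction.
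\end{pf}

Start with $N_1(X)$ and apply Claim~\ref{halve} at most $\lambda$ times, halving the chain each time. We obtain a vertex $x\in X$ such that $N_a(x)$ is a transversal, where $a:=1+\lambda^2\sigma$. Note that $b=a+\lambda\sigma+1$. From now on, holes and spokes are taken with respect to $x$.

By Lemma~\ref{spokes}, three spokes meet every member of $\mathcal F$. Put their vertices in $N_b(x)$ into the transversal; there are at most $3(b+1)$ of them. The remaining vertices of any one spoke lie in the interior of a single $b$-hole. It therefore suffices to prove the following claim, whose proof is the second binary search.

\begin{clm}\label{sector}
Let $\Delta$ be a $b$-hole. The members of $\mathcal F$ that meet $\inte\Delta$ are met by the union of at most $2\lambda+2$ spokes ending on $\partial\Delta$.
\end{clm}
\begin{pf}
Let $\Delta_1\supseteq\dots\supseteq\Delta_b=\Delta$ be the holes containing $\Delta$. A spoke ending on $\partial\Delta$ meets each $\partial\Delta_i$ in exactly one vertex. Let $J$ be a subpath of $\partial\Delta$ with distinct ends $u$ and $v$. Since $S_u\cup S_v$ is a tree, the complement of $\Delta\cup S_u\cup S_v$ in the sphere has two components. The \emph{sector} $O(J)$ is the one whose boundary contains $J$. We use two properties of sectors.
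\begin{itemize}
\item If an inner vertex $w$ splits $J$ into $J_1$ and $J_2$, then $O(J)\smallsetminus S_w=O(J_1)\cup O(J_2)$.
\item For $i<b$, the set $O(J)\cap\partial\Delta_i$ is empty or is a single open arc. Indeed, if $S_u$ and $S_v$ meet $\partial\Delta_i$ in different vertices, then they are disjoint from there on, and the two arcs lie in different components.
\end{itemize}

Choose two spokes, which split $\partial\Delta$ into two paths. Every member that avoids these spokes has a vertex in $N_a(x)$, and hence a vertex in $O(J)\smallsetminus\inte\Delta_a$ for one of the two paths $J$. We treat the two resulting subfamilies separately, using at most $\lambda$ further spokes for each. We maintain a path $J$ whose two end spokes have been chosen, and an integer $j$, initially $a$, such that
\begin{equation}\label{inv}
\begin{minipage}{0.82\textwidth}
every member of the subfamily that avoids all chosen spokes has a vertex in $O(J)\smallsetminus\inte\Delta_j$.
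\end{minipage}
\end{equation}

Suppose that $\|J\|\ge2$. Split $J$ at a middle vertex $w$ into $J_1$ and $J_2$, and choose $S_w$. We assert that \eqref{inv} now holds for $(J_1,j+\sigma)$ or for $(J_2,j+\sigma)$. If not, there are members $F$ and $F'$ of the subfamily, avoiding all chosen spokes, such that $F$ misses $O(J_1)\smallsetminus\inte\Delta_{j+\sigma}$ and $F'$ misses $O(J_2)\smallsetminus\inte\Delta_{j+\sigma}$. They have no common vertex in $O(J)\smallsetminus\inte\Delta_{j+\sigma}$.

Obtain $H'$ from $H$ by deleting the vertices of the end spokes $S_u$ and $S_v$ of $J$. Let $B$ be the part of $H'$ in $O(J)\cap(\Delta_j\smallsetminus\inte\Delta_{j+\sigma})$. A path of $H'$ can leave $O(J)$ only through $J$, and $j+\sigma<b$. By \eqref{inv}, each of $F$ and $F'$ runs from $O(J)\smallsetminus\inte\Delta_j$ to $\inte\Delta$. So $B$ meets each circle of the cylinder, and by the second property it meets it in a path. Hence $B$ is a band in $H'$ with seam $S_u$. Its bottom is the part of $H'$ in $O(J)\smallsetminus\inte\Delta_j$, and all remaining vertices and edges outside $B$ belong to its top. Both $F$ and $F'$ cross $B$, which contradicts Claim~\ref{avoid}. This proves the assertion.

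After at most $\lambda$ steps, $J$ is a single edge. A path from $O(J)$ to $\inte\Delta$ must then use a vertex of a chosen spoke. By \eqref{inv}, no member of the subfamily avoids all chosen spokes.
\end{pf}

In total we have used the vertices in $N_b(x)$ of at most $3+3(2\lambda+2)$ spokes, and each spoke contributes at most $b+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
All members of $\mathcal L(M,G)$ lie in one component $H$ of $G$, and we may assume that they exist and that $H$ has an edge. A longest path or cycle is longest in every subgraph that contains it. So by Lemma~\ref{meet}, the vertex sets of the members form a $(\rho_0,\emptyset)$-tight family. The vertices of any one member, in order, form a chain that meets all members. Lemma~\ref{plane} with $\alpha=0$ gives a transversal of size $O(\rho_0\lambda^3)=O(\log^5n)$.
\end{proof}

\section{Small transversals in graphs with an excluded minor}

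We first carry Lemma~\ref{plane} over to other surfaces.

\begin{lemma}\label{surface}
Fix $g$ and $\alpha$. Let $H$ be a graph with $|H|<n$ embedded in a surface of Euler genus at most $g$, and let $W$ be contained in the boundaries of at most $\alpha$ faces. Then every $(\rho,W)$-tight family $\mathcal F$ has a transversal of size $O(\rho\lambda^3)$.
\end{lemma}

\begin{proof}
Define $b$ as in Lemma~\ref{plane}, with $\alpha+g+1$ in place of $\alpha$. We may always replace $H$ by the component that contains the members of $\mathcal F$, and we may assume that it has an edge.

Suppose that some noncontractible simple closed curve meets $H$ only in vertices, and in at most $4b+6$ of them. Put these vertices into the transversal, delete them, and discard the members they meet. Cut the surface along the curve and cap the boundary curves with discs. The Euler genus drops. The curve lay in one face after the deletion, and that face becomes at most two faces, so at most one more face is needed to cover $W$. After at most $g$ such steps no such curve remains, and in particular all faces are discs.

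By Lemma~\ref{spokes}, it now suffices to find a transversal of size $O(\lambda b)$ for the members that meet the chain $X=x_0,\dots,x_t$ of one spoke. Note that $d(x_i,x_j)=|i-j|$. On the sphere, Lemma~\ref{plane} applies directly, so assume that the surface is not a sphere.

Let $U$ be the union of the closed faces incident with $N_b(X)$. We show that every closed curve in $U$ is contractible. Such a curve is homotopic to a closed walk in the radial graph whose vertices in $H$ belong to $N_{b+1}(X)$. Join each of these vertices to $X$ by a shortest radial path. For consecutive vertices, the ends of these paths are at distance at most $2b+3$, and hence at most $2b+3$ apart along $X$. So the walk is a product of conjugates of closed radial walks that each visit $H$ at most $4b+6$ times. These are contractible, since otherwise one of them would contain a noncontractible cycle of the radial graph, a curve of the kind we have excluded.

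Consequently each boundary curve of a small regular neighbourhood of $U$ bounds a disc. One of these discs, say $D$, contains $U$; otherwise the surface would be simply connected. Collapse everything outside $\inte D$ to a single vertex $\infty$, and remove loops and parallel edges. This gives a connected plane graph $H^*$ with $|H^*|\le n$. In $H^*$, the sequence $X$ is still a chain, and $N_b(X)$ is unchanged and does not contain $\infty$. Replace each member $F$ by $F\cap D$, adding $\infty$ if $H[F]$ leaves $\inte D$. Put $W^*:=(W\cap D)\cup\{\infty\}$.

A vertex of $W\cap D$ either lies on one of the at most $\alpha+g$ designated faces contained in $D$, or shares a face with $\infty$. So $W^*\subseteq N_1(Y)$ for a set $Y$ of at most $\alpha+g+1$ vertices. The new family is $(\rho,W^*)$-tight. Indeed, a band that avoids $\infty$ is also a band in a subgraph of $H$: replace $\infty$, on whichever side it lies, by the collapsed parts of the two members. Lemma~\ref{plane} gives a transversal of size $O(\lambda b)$ that avoids $\infty$, and it meets the original members.
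\end{proof}

We use the structure theorem of Robertson and Seymour \cite[(3.1)]{GM16} in the form given in \cite[Theorem~1]{DKMW}. In a separation $(C,D)$ belonging to a tangle, $D$ is the large side.

\begin{theorem}[\cite{GM16,DKMW}]\label{structure}
For every $h\ge5$ there are integers $\theta$ and $\alpha$ with the following property. Let $G$ be a graph with no $K_h$-minor, and let $\mathcal T$ be a tangle in $G$ of order at least $\theta$. Then there are a set $A$ of at most $\alpha$ vertices, a surface $\Sigma$ in which $K_h$ cannot be drawn, and edge-disjoint graphs $G_0,\dots,G_s$ with union $G-A$, such that the following hold with $\Omega_i:=V(G_i\cap G_0)$.
\begin{enumerate}
\item[(i)] $G_i\cap G_j\subseteq G_0$ for $i\ne j$. There are closed discs $D_1,\dots,D_s$ in $\Sigma$ with disjoint interiors, and $G_0$ is drawn in $\Sigma$ so that it meets $D_i$ exactly in $\Omega_i\subseteq\partial D_i$.
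\item[(ii)] All but at most $\alpha$ of $G_1,\dots,G_s$ are \emph{small}, meaning that $|\Omega_i|\le3$. The others are \emph{large} and are pairwise disjoint. Each large $G_i$ has a path-decomposition $(X_1,\dots,X_t)$ with $w_j\in X_j$ and $|X_j\cap X_{j+1}|\le\alpha$, where $w_1,\dots,w_t$ lists $\Omega_i$ in order around $\partial D_i$.
\item[(iii)] No $(C,D)\in\mathcal T$ with $A\subseteq C\cap D$ has $D\smallsetminus A\subseteq V(G_i)$ for some $i\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{minor}]
We may assume that $h\ge5$, that $\theta>3\alpha+3$, and that $\tau(M,G)\ge3\theta$. Let $\mathcal T$ consist of the separations $(C,D)$ of order less than $\theta$ for which $D\smallsetminus C$ contains a member of $\mathcal L(M,G)$. Some member avoids any three given separators, and the members are connected and meet pairwise. Hence $\mathcal T$ is a tangle. Apply Theorem~\ref{structure}, noting that the Euler genus of $\Sigma$ is bounded in terms of $h$. It suffices to find a small transversal of the family $\mathcal L$ of members that avoid $A$.

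We extend $G_0$ to a graph $H$ embedded in $\Sigma$, and give each vertex of $G-A$ a \emph{shadow} in $H$.
\begin{itemize}
\item For each small $G_i$, add its edges with both ends in $\Omega_i$. Group the components of $G_i-\Omega_i$ according to their sets of neighbours in $\Omega_i$. For each group add a vertex $y$, called a \emph{hub}, adjacent to that set of neighbours. Let $C_y$ be the vertex set of the group. The shadow of each vertex of $C_y$ is $\{y\}$. All of this can be drawn in $D_i$.
\item For each large $G_i$, add the missing edges of the path $w_1\dots w_t$, drawn in $D_i$ close to its boundary. The shadow of $v\in V(G_i)$ is $\{w_j:v\in X_j\}$, which is an interval of this path.
\item The shadow of every other vertex $v$ is $\{v\}$.
\end{itemize}
Then $|H|\le|G|$. The union $W$ of the sets $\Omega_i$ over the large $G_i$ lies on at most $\alpha$ faces of $H$. For $P\in\mathcal L$, let $\hat P$ be the union of the shadows of its vertices. Adjacent vertices have shadows that meet or are adjacent. So the sets $\hat P$ induce connected subgraphs of $H$, and they meet pairwise.

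\begin{clm}\label{back}
For each $y\in V(H)$ there is a set $Z_y\subseteq V(G)$ of size at most $2\alpha+3$ that meets every $P\in\mathcal L$ with $y\in\hat P$.
\end{clm}
\begin{pf}
If $y$ is a hub, let $Z_y:=N_H(y)$ and $K:=C_y$. If $y=w_j\in W$, let $Z_y:=\{w_j\}\cup(X_j\cap(X_{j-1}\cup X_{j+1}))$ and $K:=X_j\smallsetminus Z_y$, where undefined bags are empty. In both cases $A\cup Z_y$ separates $K$ from the rest of $G$. A member $P$ with $y\in\hat P$ that avoids $Z_y$ therefore lies in $K$. Then $(V(G)\smallsetminus K,\,K\cup Z_y\cup A)\in\mathcal T$, contrary to (iii). For any other $y$, let $Z_y:=\{y\}$.
\end{pf}

\begin{clm}\label{tight}
The family $\{\hat P:P\in\mathcal L\}$ is $(10\rho_0+25,W)$-tight.
\end{clm}
\begin{pf}
Suppose that $P,Q\in\mathcal L$ and a band in a subgraph $H'\supseteq H[\hat P]\cup H[\hat Q]$ contradict this. The band avoids $W$, so any shadow of a vertex that meets the band is a single vertex. Hence the band contains a band $B$, with rings $\Gamma_0,\dots,\Gamma_{2\rho_0+4}$, that avoids the shadows of the ends of $P$ and $Q$. Every edge of $B$ that is not incident with a hub is an edge of $G$.

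Let $y$ be a hub in $B$ that is not on an extreme ring. We replace its star by a tree of $G$ that contains all edges of $P\cup Q$ incident with $C_y$. Recall that each component of $G[C_y]$ is adjacent to all of $N_H(y)$, and that $|N_H(y)|\le3$. Since $\hat P$ and $\hat Q$ are disjoint in $B$, at most one of $P$ and $Q$ meets $C_y$; we may assume that $Q$ does not. Now $P$ has no end in $C_y$, and it is not confined to $C_y\cup N_H(y)$, because $\hat P$ crosses $B$. So its edges incident with $C_y$ form at most two paths with ends in $N_H(y)$ and inner vertices in $C_y$.

If there is at most one such path, extend it within one component of $G[C_y]$ to a subdivision of the star at $y$, and omit any leg whose edge is not in $H'$. If there are two, they have a common end $v$, and their union arises from the star by contracting $yv$ and subdividing the other two edges. Perform these subdivisions and contractions in the drawing.

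The contracted edges form a matching, since in the last case both edges of $P$ at $v$ go to $C_y$, and $v\notin Q$. No edge joins two rings whose indices differ by two or more. Hence the images of the circles through $\Gamma_2,\Gamma_4,\dots,\Gamma_{2\rho_0+2}$ are disjoint. A contraction may pinch such a circle; in that case remove the contractible loop, which does not affect the seam. We obtain $\rho_0+1$ disjoint nested circles, each meeting the drawing in a cycle of $G$, or each meeting it in a path of $G$.

Let $G'$ be the union of $P$, $Q$ and these new rings. The part of $G'$ from the first new ring to the last is drawn in the cylinder between them. Assign every other vertex and edge of $P\cup Q$ to the top or the bottom according to its position in the drawing or, if it is not drawn, according to the shadows. This is consistent, since shadows are connected and adjacent vertices have shadows that meet or are adjacent. So $G'$ has a band of height $\rho_0$ that $P$ and $Q$ both cross and in which they are disjoint. As $P$ and $Q$ are longest in $G'$, this contradicts Lemma~\ref{meet}.
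\end{pf}

By Claim~\ref{tight} and Lemma~\ref{surface}, applied with $n+1$ in place of $n$, the sets $\hat P$ have a transversal $Z\subseteq V(H)$ of size $O(\log^5n)$. The implied constant depends only on $h$. By Claim~\ref{back}, the set $A\cup\bigcup_{y\in Z}Z_y$ is a transversal of $\mathcal L(M,G)$, and its size is also $O(\log^5n)$.
\end{proof}

Theorem~\ref{minor} restricts the search for graphs with large Gallai number. If the Gallai numbers of a sequence of connected graphs grow faster than $\log^5n$, then these graphs contain arbitrarily large complete minors.

The exponent $5$ is unlikely to be the truth. Two logarithms come from Lemma~\ref{meet}, where first the number of steps and then the number of edges may grow geometrically from ring to ring. The other three come from the binary searches. We expect that $\Gal(G)$ is bounded on the connected graphs of every proper minor-closed class, but a proof along these lines would have to avoid all five losses. It would also be interesting to treat $\tau(M,G)$ for other multigraphs $M$. The obstacle is Claim~\ref{three}, whose rerouting preserves a single path or cycle but need not preserve the way in which several paths pair up their ends.

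\begin{thebibliography}{99}

\bibitem{AKK} I. Adler, S. G. Kolliopoulos, P. K. Krause, D. Lokshtanov, S. Saurabh and D. M. Thilikos, Irrelevant vertices for the planar disjoint paths problem, \emph{J. Combin. Theory Ser. B} 122 (2017), 815--843.

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{Aro} S. Arora, Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems, \emph{J. ACM} 45 (1998), 753--782.

\bibitem{BCW} M. Bentert, D. Cavallaro and S. Wiederrecht, A dichotomy for terminal cyclability, arXiv:2611.06234.

\bibitem{Die} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DKMW} R. Diestel, K. Kawarabayashi, T. M\"uller and P. Wollan, On the excluded minor structure theorem for graphs of large tree-width, \emph{J. Combin. Theory Ser. B} 102 (2012), 1189--1210; arXiv:0910.0946.

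\bibitem{DMW} V. Dujmovi\'c, P. Morin and D. R. Wood, Layered separators in minor-closed graph classes with applications, \emph{J. Combin. Theory Ser. B} 127 (2017), 111--147.

\bibitem{GRZ} H. Gahlawat, A. Rathod and M. Zehavi, (Almost-)optimal FPT algorithm and kernel for $T$-Cycle on planar graphs, \emph{Proc. ICALP}, 2025.

\bibitem{Gal} T. Gallai, Problem 4, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, p.~362.

\bibitem{GZ} J. Goedgebeur and C. T. Zamfirescu, On almost hypohamiltonian graphs, \emph{Discrete Math. Theor. Comput. Sci.} 21(4) (2019), \#5.

\bibitem{Gru} B. Gr\"unbaum, Vertices missed by longest paths or circuits, \emph{J. Combin. Theory Ser. A} 17 (1974), 31--38.

\bibitem{KR} H. A. Kierstead and E. R. Ren, Improved upper bounds on longest-path and maximal subdivision transversals, arXiv:2305.05045.

\bibitem{LMM} J. A. Long Jr., K. G. Milans and A. Munaro, Sublinear longest path transversals, \emph{SIAM J. Discrete Math.} 35 (2021), 1673--1677.

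\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{NSTW} S. Norin, R. Steiner, S. Thomass\'e and P. Wollan, Small hitting sets for longest paths and cycles, arXiv:2505.08634.

\bibitem{RS} D. Rautenbach and J.-S. Sereni, Transversals of longest paths and cycles, \emph{SIAM J. Discrete Math.} 28 (2014), 335--341; arXiv:1302.5503.

\bibitem{GM16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.

\bibitem{Wal} H. Walther, \"Uber die Nichtexistenz eines Knotenpunktes, durch den alle l\"angsten Wege eines Graphen gehen, \emph{J. Combin. Theory} 6 (1969), 1--6.

\bibitem{Zam1} T. Zamfirescu, A two-connected planar graph without concurrent longest paths, \emph{J. Combin. Theory Ser. B} 13 (1972), 116--121.

\bibitem{Zam2} T. Zamfirescu, On longest paths and circuits in graphs, \emph{Math. Scand.} 38 (1976), 211--239.

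\end{thebibliography}

\end{document}
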